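\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\jb}[1]{\langle#1\rangle}
\newcommand{\pa}{\partial}
\newcommand{\T}{\mathbb T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Ai}{Ai}

\begin{document}

\title{The critical Gevrey index of the hydrostatic MHD-wave system}
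\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{hydrostatic MHD-wave system, Gevrey well-posedness, norm inflation}
\subjclass[2020]{76W05, 76D10, 35Q35}

\begin{abstract}
The hydrostatic MHD-wave system couples a degenerate parabolic equation for the velocity to a degenerate wave equation for the magnetic field. For convex initial data, Li and Xu obtained local well-posedness up to the Gevrey index $\frac76$. We show that the critical index is $\frac32$. The system is locally well-posed for every index $1\le\sigma\le\frac32$. For every $\sigma>\frac32$, the nonlinear problem exhibits norm inflation near the Poiseuille flow with any constant tangential magnetic field.
\end{abstract}

\maketitle

\section{Introduction and main results}

We study the hydrostatic MHD-wave system in the channel $\Omega=\T\times(0,1)$, where $\T=\mathbb R/\mathbb Z$:
\begin{equation}\label{sys}
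\left\{
\begin{aligned}
&\pa_tu+u\pa_xu+v\pa_yu+\pa_xp-\pa_y^2u=f\pa_xf+g\pa_yf,\qquad \pa_yp=0,\\
&\eta\pa_t^2f+\pa_tf+u\pa_xf+v\pa_yf-\pa_y^2f=f\pa_xu+g\pa_yu,\\
&\eta\pa_t^2g+\pa_tg+u\pa_xg+v\pa_yg-\pa_y^2g=f\pa_xv+g\pa_yv,\\
&\pa_xu+\pa_yv=\pa_xf+\pa_yg=0,\\
&(u,v,\pa_yf,g)|_{y=0,1}=0,\qquad (u,f,\pa_tf)|_{t=0}=(u_0,f_0,f_1).
\end{aligned}
\right.
\end{equation}
Here $\eta>0$ is fixed, $(u,v)$ is the velocity, $(f,g)$ the magnetic field and $p$ the pressure. Only $\pa_xp$ has to be periodic, and its average must be prescribed to close the system. We fix a real constant $\kappa$ and impose
\begin{equation}\label{kappa}
\int_\T\pa_xp\,dx=\kappa;
\end{equation}
see Remark \ref{rem:kappa}. System \eqref{sys} is the formal limit of the MHD equations of damped wave type \cite{JWX,MNO} in a strip whose width tends to zero. The derivation is given in \cite{LX}.

The normal components $v$ and $g$ lose one tangential derivative. When $f=g=0$, system \eqref{sys} is the hydrostatic Navier--Stokes system. It is globally well-posed for small analytic data \cite{PZZ}, but Renardy \cite{Ren} found non-convex shear flows at which its linearization is ill-posed. For convex data, G\'erard-Varet, Masmoudi and Vicol \cite{GMV} reached the Gevrey index $\frac98$. The index $\frac32$ was obtained by G\'erard-Varet, Iyer and Maekawa \cite{GIM} for the linearization at a shear flow, and by Wang and Wang \cite{WW} in their study of the hydrostatic limit. Both works build on the boundary decomposition of \cite{GMM}.

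For $\eta=0$, a non-vanishing tangential magnetic field allows one to work in Sobolev spaces \cite{WWmhd}. The cancellation behind this is lost when $\eta>0$. For the related Navier--Stokes--Maxwell system with a transverse magnetic field, the index $2$ was obtained in \cite{LPZ,RZ}, and its optimality for the linearized system is studied in \cite{RZ}. For \eqref{sys} itself, the best result that we know of is due to Li and Xu \cite{LX}, who treat convex data with Gevrey index $1\le\sigma\le\frac76$. They point out that \cite{WW} suggests the index $\frac32$, and that their bounds on the Lorentz force do not reach it. In this paper we reach $\frac32$ and prove that it cannot be exceeded.

\begin{definition}
Let $\Lambda=(1-\pa_x^2)^{1/2}$. For $\sigma\ge1$, $\rho>0$ and an integer $j\ge0$, the space $G^{\sigma,j}_\rho$ is defined by the norm
\[
\norm{h}_{G^{\sigma,j}_\rho}=\norm{e^{\rho\Lambda^{1/\sigma}}h}_{L^2_xH^j_y}.
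\]
The initial data are taken in $\mathcal D^\sigma_\rho=G^{\sigma,3}_\rho\times G^{\sigma,2}_\rho\times G^{\sigma,1}_\rho$. They are called \emph{compatible} if
\begin{equation}\label{compat}
\left\{
\begin{aligned}
&(u_0,\pa_yf_0)|_{y=0,1}=0,\qquad \pa_x\int_0^1(u_0,f_0,f_1)\,dy=0,\\
&(\pa_y^2u_0+f_0\pa_xf_0)|_{y=0,1}=\kappa+\int_0^1\big(\pa_y^2u_0+\pa_x(f_0^2-u_0^2)\big)dy-\int_\Omega\pa_y^2u_0\,dxdy.
\end{aligned}
\right.
\end{equation}
\end{definition}

The last condition says that $\pa_tu|_{t=0}$ vanishes on the walls. Our main results are the following two theorems.

\begin{theorem}[Well-posedness]\label{thm:wp}
Let $1\le\sigma\le\frac32$, $0<\rho<\rho_0$ and $\delta,M_0>0$. There exist $T,C>0$, depending only on these numbers and on $\eta,\kappa$, with the following property. For all compatible data such that
\begin{equation}\label{data}
\norm{(u_0,f_0,f_1)}_{\mathcal D^\sigma_{\rho_0}}\le M_0,\qquad \inf_\Omega\pa_y^2u_0\ge2\delta,
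\end{equation}
problem \eqref{sys}--\eqref{kappa} has a solution
\begin{equation}\label{class}
\begin{aligned}
u&\in C([0,T];G^{\sigma,3}_\rho)\cap C^1([0,T];G^{\sigma,1}_\rho)\cap H^1(0,T;G^{\sigma,2}_\rho),\\
f&\in C([0,T];G^{\sigma,2}_\rho)\cap C^1([0,T];G^{\sigma,1}_\rho).
\end{aligned}
\end{equation}
Its norm in these spaces is at most $C$, and $\pa_y^2u\ge\delta$. It is unique in this class on every interval $[0,T']$, $T'\le T$. The solutions issued from two such data satisfy
\begin{equation}\label{lip}
\sup_{[0,T]}\norm{(u-u',f-f')}_{G^{\sigma,1}_\rho}\le C\norm{(u_0,f_0,f_1)-(u_0',f_0',f_1')}_{\mathcal D^\sigma_{\rho_0}}.
\end{equation}
\end{theorem}

For $\kappa>0$ and $b\in\mathbb R$, the Poiseuille flow $u=U_s(y)=\frac\kappa2y(y-1)$, together with $f=b$, is a convex stationary solution.

\begin{theorem}[Ill-posedness]\label{thm:ip}
Let $\eta,\kappa>0$ and $b\in\mathbb R$. There exist times $t_n\to0^+$ and smooth solutions $(u_n,f_n)$ of \eqref{sys}--\eqref{kappa} on $[0,t_n]$ with the following properties. They belong to the class \eqref{class} for all $\sigma>1$ and $\rho>0$, and $\pa_y^2u_n\ge\kappa/2$. For all $\sigma>\frac32$, $\rho>0$ and $j\ge0$,
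\[
\norm{(u_n-U_s,\,f_n-b,\,\pa_tf_n)|_{t=0}}_{G^{\sigma,j}_\rho}\to0,
\qquad\text{whereas}\qquad
\norm{\pa_x^{21}u_n(t_n)}_{L^2(\Omega)}\to\infty.
\]
In particular, Theorem \ref{thm:wp} fails for every $\sigma>\frac32$ and every choice of $0<\rho<\rho_0$.
\end{theorem}

\begin{remark}
Up to a change of radius, our Gevrey spaces are those of \cite{LX}. The data in \cite{LX} have $(5,4,3)$ normal derivatives, whereas Theorem \ref{thm:wp} needs $(3,2,1)$. With the two extra derivatives one recovers the time regularity stated in \cite{LX}, now for all $\sigma\le\frac32$; see Remark \ref{rem:reg}. Concave data are covered by the symmetry $(x,u,f,\kappa)\mapsto(-x,-u,-f,-\kappa)$.
\end{remark}

\begin{remark}\label{rem:kappa}
The formulas in \cite{GMV,WW,LX} are written for a periodic pressure, that is, for $\kappa=0$. However, averaging \eqref{compat} in $x$ gives $\int_\T\pa_y^2u_0(x,0)\,dx=\kappa$. Compatible data that are strictly convex up to the walls therefore exist only when $\kappa>0$. This is why we keep $\kappa$ in the statement. It enters only the $x$-average of the first equation.
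\end{remark}

\begin{remark}
The index $\frac32$ can be guessed as follows. The transport velocity vanishes at a wall. If the diffusion is also ignored, the linearized equations there give $\eta\lambda^3+b^2k^2\approx0$ for modes $e^{\lambda t+ikx}$, so that $\re\lambda\sim|k|^{2/3}$. We prove in Section \ref{sec:modes} that such modes survive shear and diffusion for every $b\ne0$. Theorem \ref{thm:ip} is a failure of continuous dependence; it does not assert that some individual datum has no solution. The number $21$ has not been optimized.
\end{remark}

Since the magnetic coupling is critical at $\sigma=\frac32$, the velocity and the magnetic field have to be estimated in a common norm, with no loss. Instead of decomposing the solution as in \cite{GMM,WW,LX}, we use weights that depend on both the distance to the walls and the tangential frequency.

Several ingredients come from earlier work. Testing the vorticity equation with the weight $1/\pa_y^2u$ goes back to the inviscid theory \cite{Bre,Gre99,MW}. The conversion of Gevrey regularity into localization at the wall, through the heat equation on a half-line, is from \cite{GMV}. Our wave energy is a weighted form of the one used for the hyperbolic Prandtl equations in \cite{LRX}. Airy wall layers are classical for the Orr--Sommerfeld equation; see \cite{GGN}. The passage from unstable modes to nonlinear solutions is in the spirit of \cite{Gre00,Met,HN}.

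Section \ref{sec:pri} states the \emph{a priori} estimate, which is proved in Sections \ref{sec:u} and \ref{sec:f}. Theorem \ref{thm:wp} is deduced in Section \ref{sec:wp}. Sections \ref{sec:modes} and \ref{sec:ip} contain the proof of Theorem \ref{thm:ip}.

\section{The \emph{a priori} estimate for Theorem \ref{thm:wp}}\label{sec:pri}

Existence, uniqueness and stability will all follow from one estimate for the linearized system.

\subsection{Notation and weighted Gevrey norms}
We write $h=\sum_{k\in2\pi\mathbb Z}h_k(y)e^{ikx}$ and $\jb k=(1+k^2)^{1/2}$, and we identify a Fourier multiplier with its symbol. The $L^2$ norm and inner product in the space variables are $\norm\cdot$ and $(\cdot,\cdot)$. Set
\[
V[a]=-\int_0^y\pa_xa\,dy',\qquad \cN(a,h)=a\pa_xh+V[a]\pa_yh.
\]
We call $a$ \emph{admissible} if $\pa_x\int_0^1a\,dy=0$, so that $V[a]$ vanishes on both walls. For $W=(u,f)$ and $W'=(u',f')$, put
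\begin{align*}
\cL W&=\big(\pa_tu-\pa_y^2u,\ \eta\pa_t^2f+\pa_tf-\pa_y^2f\big),\\
\cQ(W,W')=(\cQ_1,\cQ_2)&=\big(\cN(f,f')-\cN(u,u'),\ \cN(f,u')-\cN(u',f)\big).
\end{align*}
Note that
\begin{equation}\label{Q2}
\cQ_2(W,W')=\pa_y\big(V[f]u'-V[u']f\big).
\end{equation}
With $P=\pa_xp$, $v=V[u]$ and $g=V[f]$, the problem is to find an admissible $W$ such that
\begin{equation}\label{NL}
\cL W+(P,0)=\cQ(W,W),\qquad \pa_yP=0,\quad\int_\T P\,dx=\kappa,\quad (u,\pa_yf)|_{y=0,1}=0.
\end{equation}
Indeed, by \eqref{Q2}, the equation for $g$ follows by applying $V$ to the equation for $f$.

Let $1\le\sigma\le\frac32$ and $s=1/\sigma$. Given $\tau_0>0$, $\beta\ge1$, $\gamma\ge0$ and $0\le t\le T\le\tau_0/\beta$, define
\[
\tau=\tau_0-\beta t,\qquad \Phi=\tau\jb k^s-\beta\gamma t,\qquad \tilde h=e^\Phi h,\qquad \nu=(\jb k^s+\gamma)^{1/2}.
\]
The parameter $\gamma$ will be zero except in Lemma \ref{lem:large}. We have
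\begin{equation}\label{key}
\pa_t\Phi=-\beta\nu^2,\qquad \jb k^s\le\nu^2,\qquad \jb k\le\nu^3.
\end{equation}
The restriction $\sigma\le\frac32$ is used only through the last inequality.

Let $d=\min\{y,1-y\}$ and $\ell=1/(4\nu)$. The two weights are
\[
m_0=\min\big\{1,\ \nu^{3/2}d\,(d+\nu^{-2})\big\},\qquad
m_1=\min\big\{1,\ \nu^{3/2}(d+\nu^{-1})(d+\nu^{-2})\big\},
\]
and the basic norm is
\[
\norm h_\cH^2=\norm h^2+\norm{m_1\pa_yh}^2.
\]
On functions of $(x,y)$, the weights act as Fourier multipliers with parameter $y$. We use the same notation for functions of $y$ alone, and then $\nu\ge1$ is a number. For $W=(u,f)$ and $F=(F_1,F_2)$, define
\begin{equation}\label{functionals}
\left\{
\begin{aligned}
\cX[W]&=\norm{\nu\tilde u}_\cH+\norm{m_0\pa_y^2\tilde u}+\norm{(\nu^2\tilde f,\widetilde{\pa_tf},\pa_y\tilde f)}_\cH,\\
\cY[F]&=\norm{\nu^{-1}\tilde F_1}_\cH+\norm{\nu^{-2}\tilde F_2}_\cH,\\
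\cI[W]&=\big(\norm{\tilde u}_\cH+\norm{\nu^{-1}(\nu^2\tilde f,\widetilde{\pa_tf},\pa_y\tilde f)}_\cH\big)\big|_{t=0}.
\end{aligned}
\right.
\end{equation}
We write $\norm\cdot_T$ and $\norm\cdot_{T,\cH}$ for the $L^2(0,T)$ norms of $\norm\cdot$ and $\norm\cdot_\cH$. We also need the norms $\norm h_{r,j}=\norm{\Lambda^re^{\tau\Lambda^s}h}_{L^2_xH^j_y}$, their $L^q(0,T)$ norms $\norm h_{L^q(r,j)}$, and
\[
\cE_r[W]=\sup_{[0,T]}\big(\norm u_{r,3}+\norm{\pa_tu}_{r,1}+\norm f_{r,2}+\norm{\pa_tf}_{r,1}\big)+\norm{\pa_tu}_{L^2(r,2)}.
\]

\subsection{The estimate for the linearized system}
Let $J$ be the multiplier $(1-|k|/n)_+$, where $1\le n\le\infty$. Thus $J=1$ if $n=\infty$. Given $\bar W=(U,B)$, consider
\begin{equation}\label{lin}
\left\{
\begin{aligned}
&\cL W+(P,0)=J\big[\cQ(\bar W,W)+\cQ(W,\bar W)\big]+F,\\
&\pa_yP=0,\qquad\int_\T P\,dx=0,\qquad (u,\pa_yf)|_{y=0,1}=0.
\end{aligned}
\right.
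\end{equation}

\begin{theorem}[\emph{A priori} estimate]\label{thm:pri}
Let $1\le\sigma\le\frac32$ and $\tau_0,\delta,M>0$. There exist $\beta_0,C\ge1$, depending only on these numbers and $\eta$, such that the following holds for all $\beta\ge\beta_0$, $\gamma\ge0$, $T\le\tau_0/\beta$ and $n$. Let $\bar W=(U,B)$ be real and admissible, with
\[
U|_{y=0,1}=0,\qquad \cE_8[\bar W]\le M,\qquad \pa_y^2U\ge\delta.
\]
Then every admissible, real or complex, solution of \eqref{lin} with $\cE_3[W]<\infty$ satisfies
\begin{equation}\label{pri}
\norm{\cX[W]}_{L^2(0,T)}\le C\beta\,\cI[W]+C\beta^{-1/32}\norm{\cY[F]}_{L^2(0,T)}.
\end{equation}
\end{theorem}

Until the end of Section \ref{sec:f}, the constants in $\lesssim$ depend only on $\sigma,\eta,\tau_0,\delta,M$.

\subsection{Properties of the weights}
The definitions give
\begin{equation}\label{w1}
\max\{m_0,d,\nu^{-3/2}\}\le m_1,\quad dm_1\le2m_0,\quad |\pa_ym_0|\le3\nu m_1,\quad|\pa_ym_1|\le2\nu^2m_1.
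\end{equation}
For the third inequality, note that $d\le\nu^{-3/4}$ wherever $m_0<1$. Moreover,
\begin{equation}\label{w2}
\begin{aligned}
&\nu^{3/2}d^2\le m_0,\qquad \nu^{1/2}d\le m_1\le2(\nu^{1/2}d+\nu^{-3/2})&&\text{if } d\le2\ell,\\
&m_1\le5m_0&&\text{if }d\ge\ell.
\end{aligned}
\end{equation}
We also have $|\nu\pa_\nu m_j|\le\frac32m_j$. Hence, for $\mathfrak m\in\{\nu,\nu^{-1},m_0,m_1\}$ and real $k,l$,
\begin{equation}\label{slow}
|\pa_k\mathfrak m|\le\jb k^{-1}\mathfrak m,\qquad \mathfrak m(k)\le2\jb{k-l}\mathfrak m(l),\qquad \Phi(k)\le\Phi(l)+\tau\jb{k-l}^s.
\end{equation}
By \eqref{slow} and Young's convolution inequality, these weights can be moved from a product $ah$ onto the factor $h$. In all cases below the cost is bounded by
\begin{equation}\label{young}
\sum_k\jb k^6e^{\tau\jb k^s}\norm{a_k}_{H^j}\lesssim\norm a_{8,j}.
\end{equation}

\begin{lemma}\label{lem:hardy}
Let $\nu\ge1$ and $h\in H^1(0,1)$. Then
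\begin{equation}\label{h1}
\sup_{d\ge\ell}|h|+\nu^{1/2}\norm h_{L^2(d\le\ell)}\lesssim\norm h_\cH.
\end{equation}
If $\int_0^1h\,dy=0$ and $H=\int_0^yh\,dy'$, then also
\begin{equation}\label{h2}
\norm h\le2\norm{d\,h'},\qquad \norm{H/m_1}_{L^2(m_0<1)}\lesssim\nu^{-1}\norm h_\cH.
\end{equation}
\end{lemma}

\begin{proof}
Since $1/m_1\le1+\nu^{-3/2}d^{-2}$, we have $\norm{1/m_1}_{L^2(d\ge\ell)}\lesssim1$. This bounds $\int_{d\ge\ell}|h'|$, and hence the supremum in \eqref{h1}. Hardy's inequality and \eqref{w2} give
\[
\norm{h-h(\ell)}_{L^2(0,\ell)}\le2\norm{yh'}_{L^2(0,\ell)}\le2\nu^{-1/2}\norm h_\cH.
\]
The same holds near $y=1$, and \eqref{h1} follows.

If $h$ has mean zero, then $\norm h\le\norm{h-h(\frac12)}\le2\norm{d\,h'}$. By Hardy's inequality,
\[
\norm{H/m_1}_{L^2(d\le\ell)}\le\nu^{-1/2}\norm{H/d}_{L^2(d\le\ell)}\le2\nu^{-1/2}\norm h_{L^2(d\le\ell)}\lesssim\nu^{-1}\norm h_\cH.
\]
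On $\{d\ge\ell,\ m_0<1\}$ we have $|H|\lesssim d\norm h_\cH$ by \eqref{h1}, and $m_1\ge\nu^{3/2}d^2$. It remains to note that $\norm{\nu^{-3/2}d^{-1}}_{L^2(d\ge\ell)}\lesssim\nu^{-1}$.
\end{proof}

\begin{lemma}\label{lem:bil}
Let $a(y)e^{ikx}$ be admissible. Let $q(y)e^{i(k+l)x}$ be either $\cN(ae^{ikx},he^{ilx})$ or $\cN(he^{ilx},ae^{ikx})$, where $h=h(y)$. For every number $\nu\ge1$,
\begin{equation}\label{bil0}
\norm q_\cH\lesssim\norm a_{H^2}\big((|k|+|l|)\norm h_\cH+|k|\,\norm{m_0h''}\big).
\end{equation}
Consequently, for functions of $(x,y)$ with $a$ admissible, and $j=1,2$,
\begin{equation}\label{bil}
\norm{\nu^{-j}e^\Phi\cN(a,h)}_\cH+\norm{\nu^{-j}e^\Phi\cN(h,a)}_\cH\lesssim\norm a_{8,2}\big(\norm{\nu^{-j}\Lambda\tilde h}_\cH+\norm{m_0\pa_y^2\tilde h}\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $A=\int_0^ya$ and $H=\int_0^yh$. In the two cases we have, respectively,
\begin{align*}
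q&=il\,ah-ikAh',& q'&=il\,a'h+i(l-k)ah'-ikAh'',\\
q&=ik\,ah-ilHa',& q'&=ik\,ah'+i(k-l)a'h-ilHa''.
\end{align*}
Now use $|kA|\le|k|\,d\,\norm a_{L^\infty}$, $\norm H_{L^\infty}\le\norm h$, $d\le m_1$ and $dm_1\le2m_0$. This gives \eqref{bil0}. Estimate \eqref{bil} follows by \eqref{slow} and \eqref{young}.
\end{proof}

\section{Estimate on the velocity}\label{sec:u}

We work under the assumptions of Theorem \ref{thm:pri}, and write $\omega=\pa_yu$, $v=V[u]$ and
\[
\cS(t)=\cX[W]+\cY[F],\qquad S=\norm{\cS}_{L^2(0,T)}+\beta\,\cI[W].
\]
We may assume that $S$ is finite. The goal of this section is the following bound.

\begin{proposition}\label{prop:u}
We have $\norm{\nu\tilde u}_{T,\cH}+\norm{m_0\pa_y^2\tilde u}_T\lesssim\beta^{-1/32}S$.
\end{proposition}

The first equation of \eqref{lin} reads
\begin{equation}\label{equ}
\pa_tu-\pa_y^2u+P=H,\qquad H=F_*-J\big[\cN(U,u)+\cN(u,U)\big],
\end{equation}
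where $F_*=F_1+J[\cN(B,f)+\cN(f,B)]$ contains the Lorentz force. By \eqref{bil} and \eqref{key},
\begin{equation}\label{src}
\norm{\nu^{-1}\tilde F_*}_\cH+\norm{\nu^{-2}\tilde H}\lesssim\cS.
\end{equation}
The vorticity satisfies
\begin{equation}\label{eqom}
\pa_t\omega-\pa_y^2\omega=\pa_yH=\pa_yF_*-J\big[U\pa_x\omega+V[U]\pa_y\omega+u\,\pa_x\pa_yU+v\,\pa_y^2U\big].
\end{equation}
We estimate it first away from the walls and then near them.

\subsection{The vorticity away from the walls}

\begin{lemma}\label{lem:int}
We have $\beta\norm{\nu m_0\tilde\omega}_T^2+\norm{m_0\pa_y\tilde\omega}_T^2\lesssim\cI[W]^2+\norm{\nu\tilde u}_{T,\cH}^{1/2}S^{3/2}$.
\end{lemma}

\begin{proof}
Let $\Theta=m_0\tilde\omega$, $\cM=m_0Je^\Phi$ and $\cX_1=\norm{\nu\tilde u}_\cH$. Then $\norm{\nu\Theta}\le\cX_1\le\cS$. Applying $m_0e^\Phi$ to \eqref{eqom} gives
\begin{equation}\label{eqTheta}
(\pa_t+\beta\nu^2)\Theta-m_0\pa_y^2\tilde\omega+UJ\pa_x\Theta+(\pa_y^2U)\,m_0J\tilde v=R,
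\end{equation}
with
\[
R=m_0\pa_y\tilde F_*-\cM\big(V[U]\pa_y\omega+u\,\pa_x\pa_yU\big)-[\cM,U]\pa_x\omega-[\cM,\pa_y^2U]v.
\]
Since $|\pa_kJ|\le2\jb k^{-1}$, we have $|\pa_k\cM|\lesssim\jb k^{s-1}m_0e^\Phi$. Integrating this bound from $l$ to $k$ and using \eqref{slow} and \eqref{key}, we get
\[
|\cM(k)-\cM(l)|\,|l|\lesssim\jb{k-l}^3e^{\tau\jb{k-l}^s}\,\nu(l)^2m_0(l)e^{\Phi(l)},
\]
uniformly in $y$. Thus $\nu^{-1}$ times either commutator is bounded in $L^2$ by $C\cX_1$. With \eqref{src}, this gives $\norm{\nu^{-1}R}\lesssim\cS$.

Let $A=1/\pa_y^2U$. This function is bounded above and below by positive constants. It is also bounded in $H^8_x$, uniformly in $(t,y)$, and
\[
\norm{\pa_yA}_{L^2_yL^\infty_x}\lesssim1,\qquad\norm{\pa_tA}_{L^2_yL^\infty_x}\lesssim\norm{\pa_tU}_{8,2}.
\]
By \eqref{w1} we have $\norm{\pa_y\Theta}\lesssim\cS$. Since $\Theta$ vanishes on the walls, it follows that
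\begin{equation}\label{Thetainf}
\norm\Theta_{L^\infty_yL^2_x}^2\lesssim\norm\Theta\,\cS.
\end{equation}
We take the real part of the inner product of \eqref{eqTheta} with $A\Theta$. The right-hand side is at most $\norm{\nu^{-1}R}\norm{\nu(A\Theta)}\lesssim\cX_1\cS$.

\smallskip
\noindent\underline{\it The time derivative and the transport term}. By \eqref{Thetainf},
\[
|(\pa_tA\,\Theta,\Theta)|\lesssim\norm{\pa_tU}_{8,2}\norm\Theta^{3/2}\cS^{1/2}\le\norm{\pa_tU}_{8,2}^2\norm\Theta^2+\cX_1\cS.
\]
The symbols $\nu$ and $kJ$ are $1$-Lipschitz, so $[\nu,A]$ and $[J\pa_x,AU]$ are bounded on $L^2$. As $J\pa_x$ is skew-adjoint, we obtain
\[
\re(\nu^2\Theta,A\Theta)\ge c\norm{\nu\Theta}^2-C\norm\Theta^2,\qquad |\re(UJ\pa_x\Theta,A\Theta)|\lesssim\norm\Theta^2.
\]

\noindent\underline{\it The diffusion}. There is no boundary term, because $m_0=0$ on the walls. Writing $m_0'=\pa_ym_0$, we have
\[
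-(m_0\pa_y^2\tilde\omega,A\Theta)=(m_0\pa_y\tilde\omega,Am_0\pa_y\tilde\omega)+(m_0\pa_y\tilde\omega,Am_0'\tilde\omega)+(m_0'\pa_y\tilde\omega,Am_0\tilde\omega)+(m_0\pa_y\tilde\omega,\pa_yA\,\Theta).
\]
The first term is at least $c\norm{m_0\pa_y\tilde\omega}^2$. The second is $O(\cX_1\cS)$ by \eqref{w1}. So is the third, because
\[
|m_0'(k)|\,m_0(l)\lesssim\jb{k-l}^3m_0(k)\,\nu(l)m_1(l).
\]
The fourth is $O(\cX_1^{1/2}\cS^{3/2})$ by \eqref{Thetainf}.

\smallskip
\noindent\underline{\it The term containing $v$}. It equals $\re(m_0^2J\tilde v,\tilde\omega)$. For each $k$, the number $(\tilde v_k,\tilde\omega_k)=ik\norm{\tilde u_k}^2$ is purely imaginary. We may therefore replace $m_0^2$ by $m_0^2-1$. By \eqref{h2} and \eqref{key}, the term is at most
\[
\sum_{k\ne0}\norm{\tilde v_k/m_1}_{L^2(m_0<1)}\norm{m_1\tilde\omega_k}\lesssim\sum_k|k|\,\nu^{-1}\norm{\tilde u_k}_\cH^2\le\cX_1^2.
\]

Collecting these bounds, we find
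\[
\frac d{dt}(A\Theta,\Theta)+c\beta\norm{\nu\Theta}^2+c\norm{m_0\pa_y\tilde\omega}^2\le C\big(\beta+\norm{\pa_tU}_{8,2}^2\big)\norm\Theta^2+C\cX_1^{1/2}\cS^{3/2}.
\]
The time integral of $\beta+\norm{\pa_tU}_{8,2}^2$ is at most $\tau_0+M^2$. The lemma follows from the inequalities of Gr\"onwall and H\"older.
\end{proof}

\subsection{The vorticity near the walls}
We do not use any boundary value of the vorticity. The no-slip condition enters through its integral across the wall layer.

\begin{lemma}\label{lem:heat}
Let $K>0$, and let $\zeta\in L^2(0,T;H^2(\mathbb R_+))\cap H^1(0,T;L^2(\mathbb R_+))$ vanish for $y\ge1$. Put $\Gamma=(\pa_t+K-\pa_y^2)\zeta$ and $h(t)=\int_0^\infty\zeta\,dy$. Then, with an absolute constant,
\[
\norm{y\zeta}_T\lesssim K^{-1}\norm{y\Gamma}_T+K^{-1/4}\norm h_{L^2(0,T)}+K^{-1/2}\norm{y\zeta|_{t=0}}.
\]
\end{lemma}

\begin{proof}
The function $q=\int_y^\infty\zeta\,dy'$ satisfies $(\pa_t+K-\pa_y^2)q=\int_y^\infty\Gamma\,dy'$ and $q|_{y=0}=h$. Write $q=q_1+q_2$, where $q_1$ has the same source and initial value as $q$, and $q_1|_{y=0}=0$. Set
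\[
D=K^{-1}\norm{y\Gamma}_T^2+\norm{y\zeta|_{t=0}}^2.
\]
The energy estimate and Hardy's inequality $\norm{\int_y^\infty\varphi}\le2\norm{y\varphi}$ give $\norm{\pa_yq_1}_T^2\lesssim D$. The function $Z=y\pa_yq_1$ vanishes at $y=0$, has initial value $-y\zeta|_{t=0}$, and solves
\[
(\pa_t+K-\pa_y^2)Z=-y\Gamma-2\pa_y^2q_1.
\]
Its energy estimate, with one integration by parts in the last term, gives $K\norm Z_T^2\lesssim D+\norm{\pa_yq_1}_T^2\lesssim D$.

Extend $h$ by zero outside $(0,T)$. On $(0,T)$, $q_2$ coincides with the function whose Fourier transform in time is $\hat h(\xi)e^{-y\sqrt{K+i\xi}}$. Since $\norm{y\pa_ye^{-y\sqrt{K+i\xi}}}\lesssim|K+i\xi|^{-1/4}$, Plancherel's theorem gives $\norm{y\pa_yq_2}_T\lesssim K^{-1/4}\norm h_{L^2(0,T)}$. Finally, $\zeta=-\pa_yq_1-\pa_yq_2$.
\end{proof}

\begin{lemma}\label{lem:wall}
We have $\norm{\nu^{3/2}d\,\mathbf 1_{d\le\ell}\,\tilde\omega}_T\lesssim\beta^{-1/4}S$.
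\end{lemma}

\begin{proof}
We treat the wall $y=0$; the other wall is symmetric. Fix a smooth $\chi_0$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For each $k$, let $\chi=\chi_0(y/\ell)$, and apply Lemma \ref{lem:heat} to $\zeta_k=\chi\tilde\omega_k$ with $K=\beta\nu^2$. Since $u|_{y=0}=0$, we have
\[
\Gamma_k=\chi\pa_y\tilde H_k-2\chi'\pa_y\tilde\omega_k-\chi''\tilde\omega_k,\qquad h_k=-\int\chi'\tilde u_k\,dy.
\]
The lemma gives
\begin{equation}\label{wall1}
\nu^{3/2}\norm{y\zeta_k}_T\lesssim\beta^{-1}\nu^{-1/2}\norm{y\Gamma_k}_T+\beta^{-1/4}\nu\norm{h_k}_{L^2(0,T)}+\nu^{1/2}\norm{y\zeta_k|_{t=0}}.
\end{equation}
By \eqref{h1} and \eqref{w2}, we have $|h_k|+\nu^{1/2}\norm{y\zeta_k}\lesssim\norm{\tilde u_k}_\cH$. It therefore suffices to prove that
\begin{equation}\label{wall2}
\sum_k\nu^{-1}\norm{y\Gamma_k}^2\lesssim\cS^2.
\end{equation}
On the support of $\chi$, \eqref{w2} gives
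\[
\nu^{-1/2}y\le\nu^{-1}m_1,\qquad\nu^{-1/2}y^2\le\nu^{-2}m_0,\qquad\nu^{-1/2}y|\chi'|\lesssim m_0,\qquad\nu^{-1/2}y|\chi''|\lesssim\nu m_0.
\]
The last two inequalities handle the terms with $\chi'$ and $\chi''$. The first handles the terms $\pa_yF_*$ and $u\,\pa_x\pa_yU$ in \eqref{eqom}. Each of the three remaining terms contains one of the factors $U$, $V[U]$, $v$, which vanish at $y=0$. We divide this factor by $y$ and use the second inequality, together with $\norm{v_l/y}\le2|l|\norm{u_l}$. After moving the weights by \eqref{slow} and \eqref{young}, the $\ell^2_kL^2_y$ norm of their contribution to $\nu^{-1/2}y\Gamma_k$ is bounded by a constant times
\[
\norm{\nu^{-2}\Lambda m_0\tilde\omega}+\norm{m_0\pa_y\tilde\omega}+\norm{\nu^{-2}\Lambda\tilde u}\lesssim\cS.
\]
This proves \eqref{wall2}. We conclude by taking the $\ell^2_k$ norm of \eqref{wall1} and using $\cI[W]\le\beta^{-1}S$.
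\end{proof}

\begin{proof}[Completing the proof of Proposition \ref{prop:u}]
By \eqref{w1} and \eqref{w2},
\begin{equation}\label{split}
\nu d\lesssim\nu m_0+\nu^{3/2}d\,\mathbf 1_{d\le\ell},\qquad \nu m_1\lesssim\nu m_0+\nu^{3/2}d\,\mathbf 1_{d\le\ell}+\nu^{-1/2}.
\end{equation}
Lemmas \ref{lem:int} and \ref{lem:wall} thus give $\norm{\nu d\,\tilde\omega}_T\lesssim\beta^{-1/4}S$. By \eqref{h2}, the non-zero modes of $\nu\tilde u$ obey the same bound.

For every $k$, the pressure disappears from the energy identity for \eqref{equ}, and
\begin{equation}\label{basic}
\frac12\frac d{dt}\norm{\tilde u_k}^2+\beta\nu^2\norm{\tilde u_k}^2+\norm{\tilde\omega_k}^2\le\norm{\tilde H_k}\norm{\tilde u_k}.
\end{equation}
For the zero mode of $H$, the two frequencies in \eqref{bil0} are opposite, so the tangential derivative can be put on $U$. Hence $\norm{\nu^{-1}\tilde H_k}\lesssim\cS$ for $k=0$, and \eqref{basic} gives $\beta\norm{\nu\tilde u_k}_T^2\lesssim S^2$ for this mode. Altogether,
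\[
\norm{\nu\tilde u}_T\lesssim\beta^{-1/4}S.
\]
Next, multiply \eqref{basic} by $\nu^{-1}$, sum in $k$ and use \eqref{src}:
\[
\norm{\nu^{-1/2}\tilde\omega}_T^2\le\cI[W]^2+\norm{\nu^{-2}\tilde H}_T\norm{\nu\tilde u}_T\lesssim\beta^{-1/4}S^2.
\]
The second inequality in \eqref{split} now yields $\norm{\nu\tilde u}_{T,\cH}\lesssim\beta^{-1/8}S$. Inserting this in Lemma \ref{lem:int}, we get $\norm{m_0\pa_y\tilde\omega}_T^2\lesssim\beta^{-1/16}S^2$.
\end{proof}

\section{Estimate on the magnetic field and proof of Theorem \ref{thm:pri}}\label{sec:f}

The weight $m_1$ varies on scales no smaller than $\nu^{-2}$. This makes it compatible with the wave operator.

\begin{proposition}\label{prop:f}
If $\beta$ is large enough, then $\norm{(\nu^2\tilde f,\widetilde{\pa_tf},\pa_y\tilde f)}_{T,\cH}\lesssim\beta^{-1/2}S$.
\end{proposition}

\begin{proof}
Let $H^*$ be the whole right-hand side of the second equation of \eqref{lin}. By \eqref{bil} and \eqref{key}, we have $\norm{\nu^{-2}e^\Phi H^*}_\cH\lesssim\cS$. Fix $k$, and let $(h,m,\Gamma)$ be either $(f_k,1,H^*_k)$ or $(\pa_yf_k,m_1,\pa_yH^*_k)$. Then $\eta\pa_t^2h+\pa_th-\pa_y^2h=\Gamma$, with a homogeneous Neumann or Dirichlet condition respectively. Define
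\[
E=e^{2\Phi}\int_0^1m^2\big(\eta|\pa_th|^2+|\pa_yh|^2+\nu^4|h|^2\big)dy.
\]
Multiply the equation by $m^2\pa_t\bar h$; this is justified by truncating the cosine or sine series of $h$. Since $|\pa_ym|\le2\nu^2m$, we obtain
\[
E'+2\beta\nu^2E\le Ce^{2\Phi}\int_0^1m^2\big(|\Gamma|+\nu^2|\pa_yh|+\nu^4|h|\big)|\pa_th|\,dy\le C\nu^2E+\nu^{-2}e^{2\Phi}\norm{m\Gamma}^2.
\]
For $\beta\ge C$, it follows that $\beta\int_0^TE\,dt\le\nu^{-2}E(0)+\norm{\nu^{-2}e^\Phi m\Gamma}_T^2$. We add the two cases and sum in $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pri}]
Propositions \ref{prop:u} and \ref{prop:f} give $\norm{\cX[W]}_{L^2(0,T)}\le C\beta^{-1/32}S$. For large $\beta$, the term $\cX[W]$ in $S$ is absorbed by the left-hand side, and \eqref{pri} follows.
\end{proof}

\section{Proof of Theorem \ref{thm:wp}}\label{sec:wp}

In this section $\gamma=0$ and $T\le1$. Fix $\rho<\rho_1<\tau_0<\rho_0$.

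\subsection{Estimates with a loss of tangential derivatives}
For $r,j\ge0$, Young's inequality gives
\begin{equation}\label{tame}
\norm{\cQ(W,W')}_{r,j}\le C_{r,j}\big(\norm W_{r+1,j+1}\norm{W'}_{1,j+1}+\norm W_{1,j+1}\norm{W'}_{r+1,j+1}\big).
\end{equation}
Consider the problem $\cL W+(P,0)=F$, with $u$ admissible and with the conditions in the second line of \eqref{lin}. Each mode of $u$ solves the parabolic problem associated with the form $\int|u'|^2$. The form domain is $H^1_0$ for $k=0$, and its mean-zero subspace for $k\ne0$. Each mode of $f$ solves a one-dimensional damped wave equation with the Neumann condition. For initial values satisfying the boundary conditions, these problems have unique solutions, continuous in time, and
\begin{align}
\norm u_{L^\infty(r,1)}+\norm{\pa_tu}_{L^2(r,0)}+\norm u_{L^2(r,2)}&\le C\big(\norm{u(0)}_{r,1}+\norm{F_1}_{L^2(r,0)}\big),\label{L1}\\
\norm f_{L^\infty(r,j+1)}+\norm{\pa_tf}_{L^\infty(r,j)}&\le C\big(\norm{f(0)}_{r,j+1}+\norm{\pa_tf(0)}_{r,j}+\norm{F_2}_{L^1(r,j)}\big)\label{L2}
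\end{align}
for $j=0,1$. The constants depend only on $\eta$. Indeed, the unweighted estimates hold on every interval $[0,t]$, uniformly in $k$, and the weight $e^{\tau\jb k^s}$ is non-increasing in time. For the same reason, they hold with $\tau$ replaced by a constant radius. Since $\pa_y^3u=\pa_y(\pa_tu-F_1)$, we also have
\begin{equation}\label{L3}
\norm u_{r,3}\le C\big(\norm u_{r,1}+\norm{\pa_tu}_{r,1}+\norm{F_1}_{r,1}\big).
\end{equation}
When $P$ has mean $\kappa$, we include the constant $-\kappa$ in $F_1$.

\subsection{Approximate solutions}
Let $W^{\rm in}=(u_0,f_0)$ and $n<\infty$. We replace the equation in \eqref{NL} by
\begin{equation}\label{app}
\cL W+(P,0)=J\cQ(W,W)+(F^n,0),\qquad F^n=J\big[\cQ_1(W^{\rm in},W^{\rm in})-\cQ_1(JW^{\rm in},JW^{\rm in})\big],
\end{equation}
and take the data $J(u_0,f_0,f_1)$. The force $F^n$ is independent of time. For each $r$, it is bounded in $\norm\cdot_{r,1}$ in terms of \eqref{data}, and it tends to zero as $n\to\infty$. It is chosen so that
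\[
\pa_tu|_{t=0}=J\big(\pa_y^2u_0+\cQ_1(W^{\rm in},W^{\rm in})-P^{\rm in}\big),
\]
where $P^{\rm in}$ is the right-hand side of the last line of \eqref{compat}. By \eqref{compat}, this function is admissible and vanishes on the walls. Also $\pa_y^2Ju_0\ge2\delta$, because $J$ is convolution with a Fej\'er kernel.

Only finitely many modes occur in \eqref{app}. Apply \eqref{L1} to $\pa_tu$, and \eqref{L2} with $j=1$ to $f$. The contraction principle then gives a local solution whose modes satisfy
\[
u_k\in C^1_tH^1_y\cap H^1_tH^2_y,\qquad f_k\in C_tH^2_y\cap C^1_tH^1_y.
\]
Indeed, on this space $\pa_t\cQ_1$ and $\cQ_2$ are bounded bilinear maps into $L^\infty_tL^2_y$ and $L^\infty_tH^1_y$, so a positive power of $T$ is gained. By \eqref{L3}, $u_k\in C_tH^3_y$. By \eqref{Q2}, $f$ stays admissible. The solution can be continued as long as $\cE_{22}[W]$ remains bounded and $\tau>0$.

\subsection{Uniform bounds}
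Below, $C_0$ denotes constants that depend only on $\sigma,\eta,\kappa,\rho_0,\tau_0,M_0$.

\begin{lemma}\label{lem:boot}
For every $M\ge1$ there exist $\beta$ and $C_M$, independent of $n$, with the following property. Suppose that $T\le\min\{1,(\tau_0-\rho_1)/\beta\}$, and that the solution of \eqref{app} satisfies $\cE_{22}[W]\le M$ and $\pa_y^2u\ge\delta$ on $[0,T]$. Then
\[
\cE_{22}[W]\le C_0+C_MT^{1/6},\qquad\pa_y^2u\ge2\delta-C_MT^{1/12}.
\]
\end{lemma}

\begin{proof}
\underline{\it The highest tangential derivative}. The function $\pa_x^{28}W$ solves \eqref{lin} with $\bar W=W$ and
\[
F=(\pa_x^{28}F^n,0)+J\sum_{j=1}^{27}\binom{28}j\cQ(\pa_x^jW,\pa_x^{28-j}W).
\]
In each product, one factor carries at most $14$ derivatives. We take it as the coefficient $a$ in \eqref{bil}. The other factor has no zero mode and carries at most $27$ derivatives. Hence $\cY[F]\le C_0+CM\cX[\pa_x^{28}W]$. We fix $\beta$ so large that the last term is absorbed in \eqref{pri}, and obtain $\norm{\cX[\pa_x^{28}W]}_{L^2(0,T)}\le C_M$. Now $m_1\ge\nu^{-3/2}\ge\jb k^{-1}$, and the zero mode of $W$ is bounded by $M$. Therefore
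\[
\norm u_{L^2(27,1)}+\norm f_{L^2(27,2)}\le C_M.
\]

\noindent\underline{\it The magnetic field}. By \eqref{tame} and \eqref{L1},
\begin{equation}\label{b1}
\norm u_{L^\infty(26,1)}+\norm{\pa_tu}_{L^2(26,0)}+\norm u_{L^2(26,2)}\le C_M.
\end{equation}
Thus $\norm{\cQ_2(W,W)}_{L^2(25,1)}\le C_M$, and \eqref{L2} gives
\begin{equation}\label{b2}
\norm f_{L^\infty(25,2)}+\norm{\pa_tf}_{L^\infty(25,1)}\le C_0+C_MT^{1/2}.
\end{equation}

\noindent\underline{\it The time derivative of $u$}. We have
\[
\norm{\pa_tu}_{23,1}^2\le\norm{\pa_tu}_{22,1}\norm{\pa_tu}_{24,1}\le CM\big(\norm{\pa_tu}_{26,0}+\norm{\pa_tu}_{22,2}\big).
\]
With \eqref{b1} and \eqref{b2}, this gives $\norm{\pa_tW}_{L^2(23,1)}\le C_MT^{1/4}$. By \eqref{tame}, the same bound holds for $\norm{\pa_t\cQ_1(W,W)}_{L^2(22,0)}$. Applying \eqref{L1} to $\pa_tu$, we get
\[
\norm{\pa_tu}_{L^\infty(22,1)}+\norm{\pa_tu}_{L^2(22,2)}\le C_0+C_MT^{1/4}.
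\]

\noindent\underline{\it The third normal derivative and the convexity}. Let $h=u-Ju_0$. By \eqref{b1}, $\norm h_{25,0}\le C_MT^{1/2}$, and so
\[
\norm h_{23,2}\le C\norm h_{25,0}^{1/3}\norm h_{22,3}^{2/3}\le C_MT^{1/6}.
\]
Together with \eqref{b2} and \eqref{tame}, this yields $\norm W_{23,2}+\norm{\cQ_1(W,W)}_{22,1}\le C_0+C_MT^{1/6}$. Then \eqref{L3} gives $\norm u_{22,3}\le C_0+C_MT^{1/6}$. Finally,
\[
\norm{\pa_y^2h}_{L^\infty(\Omega)}\le C\norm h_{1,2}^{1/2}\norm h_{1,3}^{1/2}\le C_MT^{1/12}.\qedhere
\]
\end{proof}

\begin{proof}[Completing the proof of Theorem \ref{thm:wp}]
Enlarge $C_0\ge1$ so that it bounds the initial value of $\cE_{22}$. Take $M=3C_0$, then $\beta$ as in Lemma \ref{lem:boot}, and then $T$ small. By continuity in time, all the approximate solutions exist on $[0,T]$ and satisfy $\cE_{22}\le M$ and $\pa_y^2u\ge\delta$.

By the Arzel\`a--Ascoli theorem, a subsequence converges in $C([0,T];H^2_xH^1_y)$. This suffices to pass to the limit in $\cQ$. The limit solves \eqref{NL} and obeys the same bounds. Since $\tau\ge\rho_1$, any number of tangential derivatives is controlled at every radius below $\rho_1$. The continuity in time required in \eqref{class} follows from \eqref{L1} applied to $\pa_tu$, from \eqref{L2}, and then from \eqref{L3}.

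Let $W$ and $W'$ be two solutions. Since $\cQ$ is bilinear, $W-W'$ solves \eqref{lin} with $J=1$, $F=0$ and $\bar W=\frac12(W+W')$. For two of the solutions just constructed, Theorem \ref{thm:pri} bounds $\norm{W-W'}_{L^2(-1,1)}$ by the right-hand side of \eqref{lip}. Then \eqref{lip} follows from \eqref{tame}, \eqref{L1} and \eqref{L2} at the constant radius $\rho$.

Finally, let $W'$ be any solution in the class \eqref{class} with the same data as $W$. Suppose that $W'=W$ on $[0,t_0]$. By continuity, the first component of $\bar W$ is uniformly convex for a short time after $t_0$. Theorem \ref{thm:pri}, applied from time $t_0$ with initial radius $\rho/2$, shows that $W'=W$ slightly beyond $t_0$. This proves uniqueness.
\end{proof}

\begin{remark}\label{rem:reg}
Suppose in addition that the data lie in $G^{\sigma,5}_{\rho_0}\times G^{\sigma,4}_{\rho_0}\times G^{\sigma,3}_{\rho_0}$. Suppose also that the initial values of $\pa_t^2u$, $\pa_y\pa_tf$ and $\pa_y\pa_t^2f$, computed from the equations, vanish on the walls. Write $G^j$ for $G^{\sigma,j}_{\rho'}$, where $\rho'\in(\rho,\rho_1)$ decreases at each step. The operator $v\pa_y$ loses no tangential derivative on its argument. By Gr\"onwall's inequality, \eqref{L1} and \eqref{L2} therefore persist when $v\pa_y$ is added to $\cL$.

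Differentiate \eqref{NL} in time, and regard all other quadratic terms as sources. We know that $\pa_t^2u\in L^2G^0$, by \eqref{L1}. The source for $\pa_tf$ is in $L^2G^1$, so $\pa_tf\in CG^2\cap C^1G^1$. The source for $\pa_tu$ is then in $H^1G^0$, so $\pa_t^2u\in CG^1\cap L^2G^2$. The source for $\pa_t^2f$ is then in $L^2G^1$, so $\pa_t^2f\in CG^2\cap C^1G^1$. This is the regularity in the main theorem of \cite{LX}.
\end{remark}

\section{Unstable modes near the Poiseuille flow}\label{sec:modes}

From now on $\kappa>0$, $b\ne0$, $U=U_s$ and $\bar W=(U,b)$. Constants may depend on $\eta,\kappa,b$. For $W=e^{\lambda t+ikx}w(y)$ with $w=(u,f)$, system \eqref{lin} with $J=1$ becomes
\begin{equation}\label{res}
\left\{
\begin{aligned}
&\lambda u+ik(Uu-U'\phi)-u''+P-ikbf=F_1,\\
&(\eta\lambda^2+\lambda)f+ik(U\psi)'-f''-ikbu=F_2,\\
&\phi=\int_0^yu\,dy',\qquad\psi=\int_0^yf\,dy',\qquad (u,f')|_{y=0,1}=0.
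\end{aligned}
\right.
\end{equation}
If $k\ne0$, then $P\in\mathbb C$ is unknown, and $u,f,F_2$ are required to have mean zero. If $k=0$, then $P=0$. We take $w\in H^3$ and $F\in H^1$.

The operator in \eqref{res} is a polynomial in $\lambda$, and is a compact perturbation of the isomorphism $(u,f,P)\mapsto(P-u'',f-f'')$. We call $\lambda$ an \emph{eigenvalue} if it is not injective. Away from the eigenvalues it is invertible, and its inverse is holomorphic in $\lambda$.

For a number $\nu\ge1$, put
\[
|w|_\nu=\nu\norm u_\cH+\norm{m_0u''}+\nu^2\norm f_\cH+\norm{f'}_\cH,\qquad |F|_\nu'=\nu^{-1}\norm{F_1}_\cH+\nu^{-2}\norm{F_2}_\cH.
\]

\begin{lemma}\label{lem:large}
There exist $\beta_*,\nu_*,C\ge1$ with the following property. If $\re\lambda=\beta_*\nu^2$ with $\nu\ge\max\{\nu_*,\jb k^{1/3}\}$, then $\lambda$ is not an eigenvalue, and the solution of \eqref{res} satisfies $|w|_\nu\le C|F|'_\nu$.
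\end{lemma}

\begin{proof}
Apply Theorem \ref{thm:pri} to $W=e^{\lambda t+ikx}w$, with $\sigma=\frac32$, $\tau_0=1$, $\beta=\beta_*:=\beta_0$, $T=1/\beta$ and $\gamma=\nu^2-\jb k^{2/3}$. The modulus of $e^{\Phi+\lambda t}$ is constant, so $\cX$ and $\cY$ do not depend on time. By \eqref{functionals}, $\cI\le\nu^{-1}\cX$. This term is absorbed when $\nu$ is large.
\end{proof}

In the rest of this section,
\[
k\in2\pi\mathbb N\text{ is large},\qquad\nu=k^{1/3},\qquad\lambda=\nu^2z,\qquad\re z>0.
\]
We use the norm $\norm h_*^2=\nu^{-1}\norm{h'}^2+|h(0)|^2+|h(1)|^2$. It satisfies
\begin{equation}\label{star}
|h(y)|\le\big(1+(\nu d)^{1/2}\big)\norm h_*,\qquad\norm h_*\lesssim\norm h_{H^1}\lesssim\nu^{1/2}\norm h_*.
\end{equation}
Let $\Sigma$ be the set of points of $\{\re z>0\}$ that are limits of sequences $k_n^{-2/3}\lambda_n$, where $k_n\to+\infty$ and $\lambda_n$ is an eigenvalue for $k_n$.

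\begin{proposition}\label{prop:spec}
The set $\Sigma$ is not empty, and $\re z\le\beta_*$ on $\Sigma$. Let $\re z_0>0$ and $z_0\notin\Sigma$. Then, for all $z$ in a neighbourhood of $z_0$ and all large $k$, the number $\lambda$ is not an eigenvalue and
\begin{equation}\label{resest}
\norm u_*+\nu\norm f_*\le C\big(\nu^{-2}\norm{F_1}_*+\nu^{-3}\norm{F_2}_*\big).
\end{equation}
\end{proposition}

The proof uses two lemmas.

\begin{lemma}\label{lem:mag}
For $z$ in a compact subset of $\{\re z>0\}$ and large $k$, solutions of \eqref{res} satisfy $\nu\norm f_*\lesssim\norm u_*+\nu^{-3}\norm{F_2}_*$.
\end{lemma}

\begin{proof}
Let $\Xi=\eta\lambda^2+\lambda$ and $H=\Xi f-f''$. The number $\nu^{-4}\Xi$ stays in a compact subset of $\mathbb C\setminus(-\infty,0]$, and $f'$ solves a Dirichlet problem with source $H'$. Expanding in sine series, we find
\[
\nu^4\norm{f'}+\nu^2\norm{f''}+\norm{f'''}\lesssim\norm{H'}.
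\]
Hence $\norm{f''}_{L^\infty}\lesssim\nu^{-1}\norm{H'}\le\norm H_*$. Using $\Xi f=H+f''$ on the walls, we get $\nu^4\norm f_*\lesssim\norm H_*$.

Now $H=F_2+ikbu-ik(U\psi)'$. The function $(U\psi)'$ vanishes on the walls, and $\norm{(U\psi)''}\lesssim\norm{f'}$ because $f$ has mean zero. Thus $k\norm{(U\psi)'}_*\lesssim\nu^3\norm f_*$, and this term is absorbed.
\end{proof}

\begin{lemma}\label{lem:comp}
Let $\chi\in C_c^\infty(0,\infty)$. Consider a sequence of solutions of \eqref{res} with $k\to\infty$ and $\nu^{-2}\lambda\to z$, where $\re z>0$. Assume that
\[
\norm u_*\lesssim1,\qquad\norm{\nu^{-2}F_1-\chi(\nu\,\cdot)}_*\to0,\qquad\nu^{-3}\norm{F_2}_*\to0.
\]
Then there exist $\omega_\pm\in L^2(\mathbb R_+)$ such that $\norm u_*^2\to\frac12(\norm{\omega_+}^2+\norm{\omega_-}^2)$ along a subsequence, and
\begin{gather}
\Big(\mu-\frac{i\kappa}2Y\Big)\omega_\pm-\omega_\pm''=\chi',\qquad \mu=\mu(z):=z+\frac{b^2}{\eta z^2},\label{airy}\\
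\omega_-'(0)=0,\qquad\lim_{R\to\infty}\int_0^R\Big(1-\frac YR\Big)\omega_+\,dY=0.\label{airybc}
\end{gather}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:mag}, $\nu\norm f_*\lesssim1$. Write the first equation as
\begin{equation}\label{mom}
u''=P+ik(Uu-U'\phi)-E,\qquad E=F_1+ikbf-\lambda u,\qquad\norm E_*\lesssim\nu^2.
\end{equation}

\noindent\underline{\it The wall layers}. Put
\[
(u^0,f^0)(Y)=(u,\nu f)(Y/\nu),\qquad (u^1,f^1)(Y)=(u,\nu f)(1-Y/\nu).
\]
These functions are bounded in $H^1(0,R)$ for every $R$. By \eqref{mom}, so is $\pa_Y^2u^j-\nu^{-2}P$. Testing against a fixed bump function shows that $\nu^{-2}P$ is bounded. Hence $u^j$ is bounded in $H^3(0,R)$. In particular, $|u'|\lesssim\nu$ and $|u''|\lesssim\nu^2$ on the walls.

Along a subsequence, $\nu^{-2}P\to\Pi$, $u^j\to u^j_\infty$ in $C^2_{\rm loc}([0,\infty))$, and $f^j\to f^j_\infty$ locally uniformly. Divide the second equation of \eqref{res} by $\nu^3$. Its diffusion term becomes $\nu^{-2}\pa_Y^2f^j$, which tends to zero in the sense of distributions. The limit is $\eta z^2f^j_\infty=ibu^j_\infty$. Let $\Psi^j=\int_0^Yu^j_\infty$. Dividing the first equation by $\nu^2$, we then obtain
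\[
\mu u^j_\infty-\frac{i\kappa}2\big(Yu^j_\infty-\Psi^j\big)-\pa_Y^2u^j_\infty+\Pi=\begin{cases}\chi,&j=0,\\0,&j=1.\end{cases}
\]
So $\omega_\pm=\pa_Y(u^0_\infty\pm u^1_\infty)$ belong to $L^2$ and satisfy \eqref{airy}. Moreover $\pa_Y^2u^j_\infty(0)=\Pi$ for both $j$, which gives $\omega_-'(0)=0$.

\smallskip
\noindent\underline{\it Matching the two layers}. Differentiate \eqref{mom} and take the inner product with $u'$. Since $U''=\kappa$, we get
\[
\norm{u''}^2+ik\Big(\int_0^1U|u'|^2dy+\kappa\norm u^2\Big)=\big[u''\overline{u'}\big]_0^1+(E',u')=O(\nu^3).
\]
We have $-U\ge\kappa d/4$. The real and imaginary parts therefore give
\begin{equation}\label{reim}
\norm{u''}^2\lesssim\nu^3,\qquad\int_0^1d\,|u'|^2dy\lesssim1+\norm u^2.
\end{equation}
Equation \eqref{mom} also reads $ikU^2(\phi/U)'=E-P+u''$. By \eqref{star} and \eqref{reim}, for $1\le R\le\nu/2$,
\begin{equation}\label{match}
\int_{d\ge R/\nu}\big|(\phi/U)'\big|\,dy\lesssim\nu^{-3}\int_{d\ge R/\nu}\frac{\nu^2(\nu d)^{1/2}+|u''|}{d^2}\,dy\lesssim R^{-1/2}.
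\end{equation}
The values of $\phi/U$ at $R/\nu$ and $1-R/\nu$ tend to $-2\Psi^0(R)/(\kappa R)$ and $2\Psi^1(R)/(\kappa R)$. Hence $|\Psi^0(R)+\Psi^1(R)|\lesssim R^{1/2}$. Since $\Psi^0(R)+\Psi^1(R)=\int_0^R(R-Y)\omega_+\,dY$, this proves the second condition in \eqref{airybc}.

\smallskip
\noindent\underline{\it Convergence of the norm}. We have $|\phi|\lesssim d$ for $d\le1/\nu$. By \eqref{match} with $R=1$, this holds on all of $(0,1)$. Thus $\norm u^2=|(\phi,u')|\lesssim(\int d\,|u'|^2)^{1/2}$, and \eqref{reim} gives $\int d\,|u'|^2\lesssim1$. Consequently,
\[
\nu^{-1}\int_{d\ge R/\nu}|u'|^2dy\lesssim R^{-1}.
\]
Together with the local convergence, this shows that $\norm u_*^2\to\norm{\pa_Yu^0_\infty}^2+\norm{\pa_Yu^1_\infty}^2$.
\end{proof}

\begin{proof}[Completing the proof of Proposition \ref{prop:spec}]
The bound $\re z\le\beta_*$ follows from Lemma \ref{lem:large}. Set
\[
\theta=(\kappa/2)^{1/3}e^{-i\pi/6},\qquad \mathcal A_\mu(Y)=\Ai(\theta Y+\theta^{-2}\mu).
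\]
Then $\theta^3=-i\kappa/2$ and $|\arg\theta|<\pi/3$. By the asymptotics of the Airy functions, $\mathcal A_\mu$ decays faster than any exponential. Its multiples are the only solutions of \eqref{airy} with $\chi=0$ that are square integrable at infinity. Both $\mathcal A_\mu'(0)$ and $\int_0^\infty\mathcal A_\mu\,dY$ are non-constant entire functions of $\mu$. Hence the set $\Sigma_0$ of those $z$ for which one of them vanishes at $\mu(z)$ is discrete and closed in $\{\re z>0\}$.

\smallskip
\noindent\underline{\it The resolvent bound}. We claim that \eqref{resest} holds for large $k$, uniformly on compact subsets of $\{\re z>0\}\setminus\Sigma_0$. If not, there is a sequence for which the left-hand side equals $1$ and the norms of the sources tend to zero. Apply Lemma \ref{lem:comp} with $\chi=0$. The functions $\omega_\pm$ are multiples of $\mathcal A_\mu$, so they vanish by \eqref{airybc}. Thus $\norm u_*\to0$, and $\nu\norm f_*\to0$ by Lemma \ref{lem:mag}. This is a contradiction.

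Now let $z_0\notin\Sigma$. For large $k$, a small closed disc centred at $z_0$ contains no rescaled eigenvalue. We may choose it so that its boundary avoids $\Sigma_0$. The inverse operator is holomorphic in the disc, so \eqref{resest} extends from the boundary to the disc by the maximum principle.

\smallskip
\noindent\underline{\it The set $\Sigma$ is not empty}. Let $a_*$ be a zero of $\Ai'$, and let $\mu_*=\theta^2a_*$. In terms of $\xi=1/z$, the equation $\mu(z)=\mu_*$ is
\[
b^2\xi^3-\eta\mu_*\xi+\eta=0.
\]
The product of its roots is the non-zero real number $-\eta/b^2$, so they are not all purely imaginary. Their sum is zero, so one of them has positive real part. Hence there exists $z_*$ with $\re z_*>0$ and $\mu(z_*)=\mu_*$.

Suppose that $z_*\notin\Sigma$. For any $\chi\in C_c^\infty(0,\infty)$, solve \eqref{res} with $\lambda=\nu^2z_*$ and $F=(\nu^2\chi(\nu y),0)$. By \eqref{resest}, Lemma \ref{lem:comp} applies. It provides an $L^2$ solution $\omega_-$ of \eqref{airy} with $\omega_-'(0)=0$. For large $Y$, this solution is a multiple of $\mathcal A_{\mu_*}$. Multiply \eqref{airy} by $\mathcal A_{\mu_*}$ and integrate by parts. Since $\mathcal A_{\mu_*}'(0)=0$, we get $\int_0^\infty\chi'\mathcal A_{\mu_*}dY=0$. As $\chi$ is arbitrary, $\mathcal A_{\mu_*}$ would be constant, which is false. So $z_*\in\Sigma$.
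\end{proof}

\section{Proof of Theorem \ref{thm:ip}}\label{sec:ip}

It suffices to treat $b\ne0$. The case $b=0$ then follows by taking $b_j\to0$ and a diagonal sequence, since only countably many norms need to be considered. We construct exact solutions for $t\le0$, as convergent series in powers of an unstable mode.

\subsection{The expansion}
By Proposition \ref{prop:spec}, we can choose $z_0\in\Sigma$ such that
\begin{equation}\label{z0}
2^{1/3}\re z_0>\sup_{z\in\Sigma}\re z.
\end{equation}
Let $k\to\infty$ along a sequence with eigenvalues $\lambda$ such that $k^{-2/3}\lambda\to z_0$. All statements below are for large $k$, with constants independent of $k$ and of the order $n$. For $\alpha=(\alpha_1,\alpha_2)\in\mathbb Z_{\ge0}^2$ with $n=|\alpha|=\alpha_1+\alpha_2\ge1$, set
\[
\lambda_\alpha=\alpha_1\lambda+\alpha_2\bar\lambda,\qquad k_\alpha=(\alpha_1-\alpha_2)k,\qquad\nu_n=(n\re\lambda/\beta_*)^{1/2}.
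\]
Then $\nu_n^2$ is comparable to $nk^{2/3}$, and $|\lambda_\alpha|,|k_\alpha|,\nu_n^2\le nk$. We look for a solution of \eqref{NL} of the form
\begin{equation}\label{series}
W=\bar W+\sum_{|\alpha|\ge1}\varepsilon^{|\alpha|}e^{\lambda_\alpha t+ik_\alpha x}w_\alpha(y).
\end{equation}
Let $w_{(1,0)}$ be an eigenfunction for $(k,\lambda)$, and let $w_{(0,1)}$ be its conjugate. Its first component is non-zero by Lemma \ref{lem:mag}, and we normalize that component in $L^2$. For $|\alpha|\ge2$, let $w_\alpha$ solve \eqref{res} with the parameters $(k_\alpha,\lambda_\alpha)$ and the source
\begin{equation}\label{Falpha}
F_\alpha=e^{-ik_\alpha x}\sum_{\substack{\alpha'+\alpha''=\alpha\\|\alpha'|,|\alpha''|\ge1}}\cQ\big(w_{\alpha'}e^{ik_{\alpha'}x},\,w_{\alpha''}e^{ik_{\alpha''}x}\big).
\end{equation}
The second component of $F_\alpha$ has mean zero by \eqref{Q2}.

\begin{lemma}\label{lem:series}
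The profiles $w_\alpha$ are uniquely defined, and $\sum_{|\alpha|=n}\norm{w_\alpha}_{H^3}\le k^{15n-7}$ for all $n\ge1$.
\end{lemma}

\begin{proof}
Differentiating \eqref{res} once, we see that any solution with the parameters $(k_\alpha,\lambda_\alpha)$ satisfies
\begin{equation}\label{ode}
\norm w_{H^3}\lesssim(nk)^2\norm w_{H^1}+\norm F_{H^1}.
\end{equation}
Since $\nu_n^{-3/2}\le m_1\le1$ and $\nu_n^2\le nk$, we also have
\begin{equation}\label{equiv}
\norm w_{H^1}\lesssim nk\,|w|_{\nu_n},\qquad|w|_{\nu_n}\lesssim nk\,\norm w_{H^2},\qquad\norm F_{H^1}\lesssim(nk)^2|F|'_{\nu_n}.
\end{equation}
Put $[w_\alpha]=|w_\alpha|_{\nu_n}+(nk)^{-3}\norm{w_\alpha}_{H^3}$. We claim that, for $n\ge2$, $\lambda_\alpha$ is not an eigenvalue for $k_\alpha$ and
\begin{equation}\label{step}
[w_\alpha]\lesssim k^5|F_\alpha|'_{\nu_n}.
\end{equation}
There is $n_0$, independent of $k$, such that $\nu_n^3\ge\jb{nk}$ for $n\ge n_0$. For such $n$, the claim follows from Lemma \ref{lem:large}, \eqref{ode} and \eqref{equiv}.

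Only finitely many $\alpha$ remain. If $k_\alpha>0$, then $k_\alpha^{-2/3}\lambda_\alpha$ converges to a point with real part at least $n^{1/3}\re z_0$. By \eqref{z0}, this point is not in $\Sigma$. So the problem is uniquely solvable, and \eqref{resest} and \eqref{star} give $\norm{w_\alpha}_{H^1}\lesssim\norm{F_\alpha}_{H^1}$. The case $k_\alpha<0$ follows by conjugation. If $k_\alpha=0$, then $\lambda_\alpha$ is real and large, the two equations decouple, and the same bound is the elementary energy estimate. In each case, \eqref{ode} and \eqref{equiv} give \eqref{step}.

Next consider one term of \eqref{Falpha}. Suppose that $j=|\alpha'|\le n/2$; the other case is symmetric. Since $\nu_{n-j}\le\nu_n\le\sqrt2\,\nu_{n-j}$, the weights for these two values are comparable. By \eqref{bil0}, the $|\cdot|'_{\nu_n}$ norm of the term is at most
\[
C\nu_n^{-1}\norm{w_{\alpha'}}_{H^2}\big(nk\norm{w_{\alpha''}}_\cH+jk\norm{m_0w_{\alpha''}''}\big)\lesssim(jk)^3\big(nk\nu_n^{-2}+jk\big)[w_{\alpha'}][w_{\alpha''}].
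\]
Here $nk\nu_n^{-2}\lesssim k$ uniformly in $n$. Thus the numbers $a_n=\sum_{|\alpha|=n}[w_\alpha]$ satisfy
\begin{equation}\label{rec}
a_n\le Ck^9\sum_{1\le j\le n/2}j^4a_ja_{n-j},\qquad n\ge2.
\end{equation}

For the eigenfunction $w=(u,f)$, Lemma \ref{lem:mag} and \eqref{star} give $\norm f_{H^1}\lesssim\norm u_{H^1}$. Since $\norm u=1$, \eqref{ode} and interpolation yield $\norm w_{H^3}\lesssim k^2\norm u_{H^1}\lesssim k^2\norm w_{H^3}^{1/3}$. Therefore $\norm w_{H^3}\lesssim k^3$ and $a_1\lesssim k^4$.

We now prove by induction that $a_n\le n^{-6}k^{15n-10}$. This holds for $n=1$. If it holds below $n$, then \eqref{rec} gives
\[
a_n\le Ck^{15n-11}(2/n)^6\sum_{j\ge1}j^{-2}\le n^{-6}k^{15n-10}
\]
for large $k$. Multiplying by $(nk)^3$ proves the lemma.
\end{proof}

\subsection{Norm inflation}

\begin{proof}[Completing the proof of Theorem \ref{thm:ip}]
Take $\varepsilon=k^{-20}$ in \eqref{series}. By Lemma \ref{lem:series}, for $t\le0$ and every integer $q\ge0$,
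\begin{equation}\label{sum}
\norm{\pa_t^q(W-\bar W)(t)}_{G^{\sigma,3}_\rho}\le\sum_{n\ge1}(nk)^qk^{-5n-7}\exp\big(\rho\jb{nk}^{1/\sigma}+nt\re\lambda\big).
\end{equation}
This is finite for all $\sigma>1$ and $\rho>0$. The series may therefore be differentiated and multiplied term by term. The corresponding series for the pressure converges by \eqref{res}, and $W$ solves \eqref{NL} for $t\le0$. By uniqueness of the profiles, $w_{(\alpha_2,\alpha_1)}=\overline{w_{(\alpha_1,\alpha_2)}}$, so $W$ is real. The same bounds give $\norm{\pa_y^2(u-U)}_{L^\infty}\lesssim k^{-12}$, whence $\pa_y^2u\ge\kappa/2$.

Let $t_k=1/\log k$ and $\sigma>\frac32$. We have $\jb{nk}^{1/\sigma}\le n\jb k^{1/\sigma}$. For every fixed $\rho$ and large $k$,
\[
\rho\jb k^{1/\sigma}-t_k\re\lambda\le-c\,k^{2/3}/\log k.
\]
So, at $t=-t_k$, the right-hand side of \eqref{sum} tends to zero for all $q$ and $\rho$.

Higher normal derivatives are recovered from the equations. After one differentiation in $y$, \eqref{NL} expresses $\pa_y^3W$ through time derivatives of $\pa_yW$ and through $\pa_y\cQ(W,W)$. We use \eqref{tame} at a constant radius and argue by induction on $j\ge3$. This shows that $W$ is smooth, and that $\pa_t^q(W-\bar W)(-t_k)\to0$ in $G^{\sigma,j}_\rho$ for all $q$, $j$ and $\rho$.

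Finally, consider the Fourier coefficient $u_k$ at $t=0$. The index $\alpha=(1,0)$ contributes a function of $L^2$ norm $k^{-20}$. Every other index with $k_\alpha=k$ has $|\alpha|\ge3$. Hence
\[
\norm{u_k|_{t=0}}\ge k^{-20}-\sum_{n\ge3}k^{-5n-7}\ge\tfrac12k^{-20},
\qquad\text{and so}\qquad
\norm{\pa_x^{21}u|_{t=0}}\ge\tfrac12k.
\]
The solutions $W(t-t_k)$, $0\le t\le t_k$, have all the properties listed in the theorem.

Their data are compatible, being the values of smooth solutions. For $\sigma>\frac32$, they satisfy \eqref{data} with fixed $M_0$ and $\delta$. If Theorem \ref{thm:wp} held for such a $\sigma$, then by uniqueness these solutions would be bounded in $G^{\sigma,3}_\rho$, uniformly in $k$. This contradicts the last inequality.
\end{proof}

\end{document}
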